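\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\es}{\emptyset}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}

\begin{document}
\title[Flop invariance by a quarter turn]
{Flop invariance of the topological vertex\\ by a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 05E05}

\begin{abstract}
We give a short proof of the theorem of Konishi and Minabe that the
normalized partition function of a toric Calabi--Yau threefold is invariant
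under flops. Cauchy's formula removes two opposite legs from the conifold
diagram, and after a quarter turn the same step removes the other two.
No Nekrasov factor has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

The effect of a flop on the Gromov--Witten (GW) invariants of a projective
Calabi--Yau threefold was determined by Li and Ruan \cite{LR}. For
Donaldson--Thomas invariants, see \cite{Toda,Cal}. For a toric Calabi--Yau
(TCY) threefold, the topological vertex \cite{AKMV} turns the question into
one about Schur functions. Iqbal and Kashani-Poor \cite{IK} answered it for
geometries built from strips, and Konishi and Minabe
\cite[Theorem 4.4]{KM} answered it in general. This paper gives a simpler
proof of both parts of their theorem (Theorem \ref{thm:main}).

The theorem rests on a local identity between the amplitudes of the two
resolutions of the conifold, with arbitrary partitions on the four legs
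(Theorem \ref{thm:local}). The earlier proofs known to us are that of
\cite[\S 2]{KM} and its versions for the refined vertex by Taki
\cite[\S 2]{Taki} and by Awata and Kanno \cite[\S 5.4]{AK}. Each has two
halves. One pair of opposite legs is handled by summation formulae or by
free fermions. The other pair sits in a doubly infinite product. This is
reduced to a finite product $\prod_k(1-Qq^k)^{C_k}$, the Nekrasov factor,
whose behaviour under $Q\mapsto Q^{-1}$ is then worked out. In \cite{KM}
the second half takes a factorization lemma, the nonnegativity of the $C_k$,
formulae for $\sum C_k$ and $\sum kC_k$, a duality for the $C_k$, and an
inversion lemma.

Our observation is that the second half can be omitted. A quarter turn of
the diagram exchanges the two resolutions, and it also exchanges the two
pairs of opposite legs. So it is enough to apply the first half twice. The
two normalized amplitudes then appear, up to framing factors, as the values
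$F(1,z)$ and $F(z,1)$ of a single homogeneous polynomial $F$. Polynomiality,
the degree bound and the flop identity follow at once. The first half also
becomes shorter, since we do not need the rule relating the specializations
$q^{\nu+\rho}$ and $q^{-\nu^t-\rho}$ used in \cite{KM,Taki}.

Apart from textbook facts, we quote only the cyclic symmetry of the vertex
\cite{ORV}. This is not an additional input. The partition function is not
well defined without it, and it is already used, for three arbitrary
partitions, in the first line of the proof of \cite[Proposition 2.3]{KM}.
The closest precedent for our second step is a calculation of Takasaki
\cite{Takasaki} (see Remark \ref{rem:credit}).

The local identity is proved in \S\ref{sec:local}. Conventions for TCY
threefolds are fixed in \S\ref{sec:tcy}, and the flop theorem is deduced in
\S\ref{sec:flop}. Appendix \ref{app} states the formulae that we quote.

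\section{Four-leg amplitudes under a flop}\label{sec:local}

\subsection{Definitions}
For a partition $\mu$, let $|\mu|$ be its size and $\mu^t$ its conjugate,
and put $\ka(\mu)=2\sum_{(i,j)\in\mu}(j-i)$. Thus $\ka(\mu^t)=-\ka(\mu)$.
We work over $K=\mathbb{Q}(q^{1/2})$. Evaluating a symmetric function at
$q^{\nu+\rho}$ means sending the power sum $p_n$ to the rational function
$\sum_{i\ge1}q^{n(\nu_i-i+1/2)}\in K$.

\begin{definition}
The topological vertex is
\begin{equation}\label{eq:vertex}
C_{\la,\nu,\mu}=q^{\ka(\mu)/2}\,s_\nu(q^\rho)
\sum_\eta s_{\la/\eta}(q^{\nu^t+\rho})\,s_{\mu^t/\eta}(q^{\nu+\rho}).
\end{equation}
\end{definition}

It is invariant under cyclic permutations of its indices; see
\eqref{eq:cyclic}. For partitions $\al,\be,\ga,\de$, the amplitudes before
and after the flop are the series
\begin{align*}
W_{\al\be\ga\de}(z)&=\sum_\mu z^{|\mu|}\,C_{\al,\be,\mu^t}\,C_{\ga,\de,\mu},
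&
W^+_{\al\be\ga\de}(z)&=\sum_\mu z^{|\mu|}\,C_{\al,\mu^t,\de}\,C_{\ga,\mu,\be}
\end{align*}
in $K[[z]]$. They differ by a quarter turn in either direction:
\begin{equation}\label{eq:turn}
W^+_{\al\be\ga\de}=W_{\de\al\be\ga}=W_{\be\ga\de\al}.
\end{equation}
The first equality is cyclic symmetry, and the second is the substitution
$\mu\mapsto\mu^t$. In particular, with four empty partitions both amplitudes
equal one series $W_0\in 1+zK[[z]]$. We write $W'=W/W_0$ and
$W^{+\prime}=W^+/W_0$.

\begin{remark}
With $(\al,\be,\ga,\de)=(\la_1,\la_2,\la_3,\la_4)$, the series $Z_0$,
$Z_0^+$ and $Z_{(-1,-1)}$ of \cite{KM} are $W(-Q_0)$, $W^+(-Q_0^+)$ and
$W_0(-Q)$.
\end{remark}

\subsection{Removal of two opposite legs}
Given $\al$ and $\ga$, put
\[
a=q^{\al+\rho},\qquad \bar a=q^{\al^t+\rho},\qquad
c=q^{\ga+\rho},\qquad \bar c=q^{\ga^t+\rho}.
\]
Let $x,y$ be two sets of variables, and let $H$ and $E$ be the Cauchy
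kernels \eqref{eq:H} and \eqref{eq:E}. Define polynomials
$P^{\al\ga}_{\be\de}\in K[u,v]$ by
\begin{equation}\label{eq:P}
\sum_{\be,\de}P^{\al\ga}_{\be\de}(u,v)\,s_\be(x)s_\de(y)
=E(ux;a)\,E(uy;c)\,H(vx;\bar c)\,H(vy;\bar a)\,E(ux;vy).
\end{equation}
Rescaling $(u,v)$ has the same effect on the right side as rescaling
$(x,y)$. Hence $P^{\al\ga}_{\be\de}$ is homogeneous of degree $|\be|+|\de|$.

\begin{proposition}\label{prop:remove}
For all partitions $\al,\be,\ga,\de$,
\begin{align}
W_{\al\be\ga\de}(z)
&=q^{(\ka(\be)+\ka(\de))/2}\,P^{\al\ga}_{\be\de}(1,z)\,W_{\al\es\ga\es}(z),
\label{eq:remove}\\
W^+_{\al\be\ga\de}(z)
&=P^{\al\ga}_{\be\de}(z,1)\,W^+_{\al\es\ga\es}(z).
\label{eq:remove+}
\end{align}
\end{proposition}

\begin{proof}
In each vertex, rotate the indices so that $\al$ or $\ga$ is in the middle.
For the two vertices of $W^+$, \eqref{eq:vertex} and \eqref{eq:skew} then
give
\begin{align*}
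\sum_\de C_{\de,\al,\mu^t}\,s_\de(y)
&=q^{-\ka(\mu)/2}\,s_\al(q^\rho)\,H(y;\bar a)\,s_\mu(y,a),\\
\sum_\be C_{\be,\ga,\mu}\,s_\be(x)
&=q^{\ka(\mu)/2}\,s_\ga(q^\rho)\,H(x;\bar c)\,s_{\mu^t}(x,c).
\end{align*}
Multiply these and sum over $\mu$ with weight $z^{|\mu|}$. By \eqref{eq:E},
\[
\sum_{\be,\de}W^+_{\al\be\ga\de}\,s_\be(x)s_\de(y)
=A^+\,H(x;\bar c)\,H(y;\bar a)\,E(zx;a)\,E(zy;c)\,E(zx;y),
\]
where $A^+$ collects the factors that involve neither $x$ nor $y$. Setting
$x=y=0$ shows that $A^+=W^+_{\al\es\ga\es}$. The other five factors are
\eqref{eq:P} at $(u,v)=(z,1)$, which proves \eqref{eq:remove+}.

For the two vertices of $W$ we have instead
\begin{align*}
\sum_\be q^{-\ka(\be)/2}\,C_{\mu^t,\al,\be}\,s_{\be^t}(x)
&=s_\al(q^\rho)\,H(x;a)\,s_{\mu^t}(x,\bar a),\\
\sum_\de q^{-\ka(\de)/2}\,C_{\mu,\ga,\de}\,s_{\de^t}(y)
&=s_\ga(q^\rho)\,H(y;c)\,s_\mu(y,\bar c),
\end{align*}
and the same summation gives
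\begin{multline*}
\sum_{\be,\de}q^{-(\ka(\be)+\ka(\de))/2}\,W_{\al\be\ga\de}\,
s_{\be^t}(x)s_{\de^t}(y)\\
=W_{\al\es\ga\es}\,H(x;a)\,H(y;c)\,E(zx;\bar c)\,E(zy;\bar a)\,E(x;zy).
\end{multline*}
Apply the involution $s_\la\mapsto s_{\la^t}$ in both $x$ and $y$. It
interchanges $H$ and $E$ in the first four kernels and preserves the last.
The five kernels become \eqref{eq:P} at $(u,v)=(1,z)$, which proves
\eqref{eq:remove}.
\end{proof}

\subsection{Comparison}
The next statement contains \cite[Theorem 2.7]{KM} and the degree bound of
\cite[Corollary 2.4]{KM}.

\begin{theorem}\label{thm:local}
Let $N=|\al|+|\be|+|\ga|+|\de|$. Then $W'_{\al\be\ga\de}$ and
$W^{+\prime}_{\al\be\ga\de}$ are polynomials of degree at most $N$, and
\[
W^{+\prime}_{\al\be\ga\de}(z^{-1})
=z^{-N}\,q^{(\ka(\al)-\ka(\be)+\ka(\ga)-\ka(\de))/2}\,W'_{\al\be\ga\de}(z).
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:remove} removes $\be$ and $\de$. To remove $\al$ and
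$\ga$, turn the diagram by \eqref{eq:turn} and apply the proposition again:
\begin{align*}
W_{\al\es\ga\es}&=W^+_{\es\al\es\ga}=P^{\es\es}_{\al\ga}(z,1)\,W_0,\\
W^+_{\al\es\ga\es}&=W_{\es\al\es\ga}
=q^{(\ka(\al)+\ka(\ga))/2}\,P^{\es\es}_{\al\ga}(1,z)\,W_0.
\end{align*}
With $F(u,v)=P^{\al\ga}_{\be\de}(u,v)\,P^{\es\es}_{\al\ga}(v,u)$, we obtain
\begin{align*}
W'_{\al\be\ga\de}(z)&=q^{(\ka(\be)+\ka(\de))/2}\,F(1,z),
&
W^{+\prime}_{\al\be\ga\de}(z)&=q^{(\ka(\al)+\ka(\ga))/2}\,F(z,1).
\end{align*}
Since $F$ is a homogeneous polynomial of degree $N$, all the assertions
follow.
\end{proof}

\begin{remark}\label{rem:credit}
Proposition \ref{prop:remove} is a generating function form of the first
half of the earlier proofs; compare \cite[Lemma 2.5]{KM},
\cite[(2.3)]{Taki} and \cite[(5.14)]{AK}. Product formulae of the type
\eqref{eq:P} are also known \cite[\S 4.2]{Takasaki}, \cite[\S 4]{KOO}, and
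\cite{KOO} derives a polynomiality statement from one. In
\cite[\S 3.3]{Takasaki}, cyclic symmetry is used to evaluate
$W_{\al\es\ga\es}$ in two ways, which yields an identity of Schur functions.
What we add is that this second evaluation makes the flop identity a double
application of one step. The argument does not extend to the refined vertex
of \cite{Taki,AK}, which is not cyclically symmetric.
\end{remark}

\section{Toric graphs and partition functions}\label{sec:tcy}

This section only fixes conventions. They agree with \cite[\S 3]{KM}.

\subsection{Toric graphs}
A TCY threefold $X$ is a smooth toric threefold whose fan is the cone over
a simply connected complex of lattice triangles of area $1/2$ in the plane
$\mathbb{R}^2\times\{1\}$. The corners of the triangles are the primitive
generators of the rays. The toric graph of $X$ has a trivalent vertex in
each triangle and an edge crossing each side. We call an edge \emph{inner}
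if the side it crosses belongs to two triangles.

An inner edge $e$ corresponds to a compact torus invariant curve $C_e$. Let
$l(e)$ be the vector of intersection numbers of $C_e$ with the toric
divisors, indexed by the corners. It determines the numerical class $[C_e]$,
and it is characterized as follows \cite[\S 5.1]{Fulton}:
\begin{itemize}
\item[($*$)] $l(e)$ is the unique linear relation among the four corners of
the two triangles joined by $e$ that has coefficient $1$ at both corners off
their common side.
\end{itemize}
The two remaining coefficients add up to $-2$ and are the degrees of the
summands of the normal bundle of $C_e$. Choose a direction for $e$, and call
these coefficients $l_{\rm right}$ and $l_{\rm left}$ according to the side
of $e$ on which their corners lie. The framing of $e$ is
$n(e)=(l_{\rm right}-l_{\rm left})/2$.

\subsection{Partition functions}
Give each inner edge a direction, a variable $Q_e$ and the weight
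\[
w_e(\la)=(-1)^{(n(e)+1)|\la|}\,q^{n(e)\ka(\la)/2}\,Q_e^{|\la|}.
\]
The partition function of $X$ is
\begin{equation}\label{eq:Z}
Z_X=\sum_{\vec\la}\ \prod_{e\text{ inner}}w_e\bigl(\vec\la(e)\bigr)
\prod_{\sigma}C_{\vec\la_\sigma}.
\end{equation}
Here $\vec\la$ assigns a partition to each inner edge and $\es$ to every
other edge, and $\sigma$ runs over the triangles. The triple
$\vec\la_\sigma$ lists the partitions around $\sigma$ counterclockwise,
conjugating those on incoming edges. By cyclic symmetry it does not matter
where the list starts. The directions do not matter either, since reversing
$e$ negates $n(e)$ and is undone by conjugating $\vec\la(e)$.

Assign to the monomial $\prod_e Q_e^{d_e}$ the class $\sum_e d_e[C_e]$. The
GW series $\sum_g N_{g,B}(X)\,g_s^{2g-2}$ of a class $B$ is obtained by
adding the coefficients of the monomials of class $B$ in $\log Z_X$ and
putting $q=e^{\sqrt{-1}g_s}$. We consider it when this sum is finite. For
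its geometric meaning, which is not used below, see \cite{LLLZ,MOOP}.

\section{Partition functions under a flop}\label{sec:flop}

Suppose that the curve $C_0=C_{e_0}$ has normal bundle
$\mathcal{O}(-1)\oplus\mathcal{O}(-1)$. By ($*$), the two triangles joined
by $e_0$ form a parallelogram. Label its corners $\omega_1,\dots,\omega_4$
counterclockwise, with indices modulo $4$, so that $e_0$ crosses
$\omega_1\omega_3$. The flop $X^+$ is obtained by using the diagonal
$\omega_2\omega_4$ instead (Figure \ref{fig}). Let $e_0^+$ be the edge
crossing it.

Let $e_i$ and $e_i^+$ $(1\le i\le4)$ be the edges of the two graphs that
cross $\omega_i\omega_{i+1}$. We direct all these edges as in the figure and
denote their variables by $Q_0,\dots,Q_4$ and $Q_0^+,\dots,Q_4^+$. If some
$e_i$ is not inner, its variable, framing and weight are to be omitted
throughout, and likewise for $e_i^+$. The remaining inner edges are common
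to the two graphs. They receive the same directions and the same variables
$\vec Q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
\foreach \s in {0,7}{
 \begin{scope}[xshift=\s cm]
 \draw[gray] (-1.2,-1.2) rectangle (1.2,1.2);
 \node[below right] at (1.2,-1.2) {$\omega_1$};
 \node[above right] at (1.2,1.2) {$\omega_2$};
 \node[above left] at (-1.2,1.2) {$\omega_3$};
 \node[below left] at (-1.2,-1.2) {$\omega_4$};
 \end{scope}}
\draw[gray] (1.2,-1.2)--(-1.2,1.2);
\draw[thick,->] (-.5,-.5)--(.5,.5);
\node at (.55,0) {$e_0$};
\draw[thick,->] (.5,.5)--(1.8,.5) node[right] {$e_1$};
\draw[thick,->] (.5,.5)--(.5,1.8) node[above] {$e_2$};
\draw[thick,->] (-.5,-.5)--(-1.8,-.5) node[left] {$e_3$};
\draw[thick,->] (-.5,-.5)--(-.5,-1.8) node[below] {$e_4$};
\begin{scope}[xshift=7cm]
\draw[gray] (-1.2,-1.2)--(1.2,1.2);
\draw[thick,->] (-.5,.5)--(.5,-.5);
\node at (.65,0) {$e_0^+$};
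\draw[thick,->] (.5,-.5)--(1.8,-.5) node[right] {$e_1^+$};
\draw[thick,->] (-.5,.5)--(-.5,1.8) node[above] {$e_2^+$};
\draw[thick,->] (-.5,.5)--(-1.8,.5) node[left] {$e_3^+$};
\draw[thick,->] (.5,-.5)--(.5,-1.8) node[below] {$e_4^+$};
\end{scope}
\end{tikzpicture}
\caption{The parallelogram in $X$ (left) and in $X^+$ (right).}\label{fig}
\end{figure}

\begin{lemma}\label{lem:framing}
We have $l(e_0^+)=-l(e_0)$ and $n(e_0)=n(e_0^+)=0$. For $1\le i\le 4$,
\[
l(e_i^+)=l(e_i)+l(e_0),\qquad n(e_i^+)=n(e_i)+(-1)^i.
\]
On all other inner edges, $l$ and $n$ are unchanged.
\end{lemma}

\begin{proof}
The relation $l(e_0)$ has coefficient $(-1)^j$ at $\omega_j$, so the claims
about $e_0$ and $e_0^+$ follow from ($*$). Of the corners $\omega_{i+2}$ and
$\omega_{i+3}$, the odd-numbered one forms a triangle with
$\omega_i\omega_{i+1}$ in $X$, and the even-numbered one does so in $X^+$.
Adding $l(e_0)$ to $l(e_i)$ changes their coefficients from $1,0$ to $0,1$,
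so the sum is $l(e_i^+)$ by ($*$). Since $\omega_i$ lies to the right of
$e_i$ and $\omega_{i+1}$ to its left, the framing changes by
$((-1)^i-(-1)^{i+1})/2=(-1)^i$. Every other inner edge joins the same two
triangles as before.
\end{proof}

Let $Z_X'$ be $Z_X$ divided by its value at $\vec Q=0$, $Q_1=\dots=Q_4=0$,
and define $Z_{X^+}'$ in the same way.

\begin{theorem}[{\cite[Theorem 4.4]{KM}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Every monomial $\vec Q^{\vec d}Q_0^{d_0}Q_1^{d_1}\cdots Q_4^{d_4}$
that occurs in $Z_X'$ satisfies $d_0\le d_1+d_2+d_3+d_4$. The same bound
holds for $Z_{X^+}'$.
\item[(ii)] The substitution $Q_0=(Q_0^+)^{-1}$, $Q_i=Q_0^+Q_i^+$
$(1\le i\le4)$ turns $Z_X'$ into a formal power series in
$\vec Q,Q_0^+,\dots,Q_4^+$, and this series is $Z_{X^+}'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In \eqref{eq:Z}, sum first over the partition $\mu$ on $e_0$, whose weight is
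$(-Q_0)^{|\mu|}$. If $\la_i$ is the partition on $e_i$, the result is
$W_{\la_1\la_2\la_3\la_4}(-Q_0)$. In particular the denominator of $Z_X'$ is
$W_0(-Q_0)$. Treating $X^+$ in the same way, we get
\begin{align*}
Z_X'&=\sum R\;W'_{\la_1\la_2\la_3\la_4}(-Q_0)\prod_{i=1}^4w_{e_i}(\la_i),\\
Z_{X^+}'&=\sum R\;W^{+\prime}_{\la_1\la_2\la_3\la_4}(-Q_0^+)
\prod_{i=1}^4w_{e_i^+}(\la_i).
\end{align*}
Both sums run over the partitions on the remaining inner edges. The factor
$R$ is the product of all the other edge and vertex weights. It is the same
in both lines and involves only $q$ and $\vec Q$.

Put $N=\sum_i|\la_i|$. Each summand has total degree $N$ in $Q_1,\dots,Q_4$,
or in $Q_1^+,\dots,Q_4^+$. So (i) is the degree bound of Theorem
\ref{thm:local}. The substitution in (ii) is injective on monomials, and by
(i) it creates no negative exponents. Under it $Q_i^+=Q_0Q_i$, so Lemma
\ref{lem:framing} gives
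\[
\prod_{i=1}^4w_{e_i^+}(\la_i)
=(-Q_0)^N\,q^{-(\ka(\la_1)-\ka(\la_2)+\ka(\la_3)-\ka(\la_4))/2}
\prod_{i=1}^4w_{e_i}(\la_i).
\]
This prefactor is inverse to the one in Theorem \ref{thm:local} at $z=-Q_0$.
Hence the two sums agree term by term.
\end{proof}

Let $\phi_*$ be the identification of the curve classes of $X$ and $X^+$
that preserves intersection numbers with the toric divisors.

\begin{corollary}
If $B$ is not a multiple of $[C_0]$, then
$N_{g,\phi_*B}(X^+)=N_{g,B}(X)$ for all $g$.
\end{corollary}

\begin{proof}
The series $\log Z_X$ and $\log Z_X'$ differ only in pure powers of $Q_0$,
and similarly for $X^+$. By Lemma \ref{lem:framing}, the substitution in
Theorem \ref{thm:main}(ii) acts on the classes of monomials by $\phi_*$. It
therefore matches the terms of class $B$ in $\log Z_X'$ with the terms of
class $\phi_*B$ in $\log Z_{X^+}'$.
\end{proof}

\appendix
\section{Formulae used}\label{app}

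The facts on symmetric functions are in \cite[Chapter I, \S\S 2--5]{Mac}.
We write $(x,y)$ for the union of two sets of variables and $zx$ for
$(zx_1,zx_2,\dots)$. The Cauchy formulae are
\begin{align}
H(x;y)&:=\exp\sum_{n\ge1}\frac{p_n(x)p_n(y)}{n}
=\sum_\mu s_\mu(x)s_\mu(y),\label{eq:H}\\
E(x;y)&:=\exp\sum_{n\ge1}(-1)^{n-1}\frac{p_n(x)p_n(y)}{n}
=\sum_\mu s_{\mu^t}(x)s_\mu(y).\label{eq:E}
\end{align}
Both kernels are symmetric in their two arguments and turn a union in either
argument into a product. A scalar may be moved from one argument to the
other. The ring involution $p_n\mapsto(-1)^{n-1}p_n$ sends $s_\la$ to
$s_{\la^t}$. Applied in one argument, it interchanges $H$ and $E$.

The definition of skew Schur functions and \eqref{eq:H} give
$\sum_\la s_\la(x)s_{\la/\eta}(a)=H(x;a)\,s_\eta(x)$. Combining this with
$\sum_\eta s_\eta(x)s_{\mu/\eta}(b)=s_\mu(x,b)$, we get
\begin{equation}\label{eq:skew}
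\sum_{\la,\eta}s_\la(x)\,s_{\la/\eta}(a)\,s_{\mu/\eta}(b)
=H(x;a)\,s_\mu(x,b).
\end{equation}

Finally, for all partitions $\la,\nu,\mu$, the vertex \eqref{eq:vertex}
satisfies
\begin{equation}\label{eq:cyclic}
C_{\la,\nu,\mu}=C_{\nu,\mu,\la}=C_{\mu,\la,\nu}.
\end{equation}
This follows from \cite[\S\S 3.3--3.4]{ORV}, where the vertex is identified,
up to a cyclically symmetric factor and $q\mapsto q^{-1}$, with the
generating function of plane partitions with three given asymptotic shapes.
The function $C(\mu,\la,\nu)$ of that paper is $C_{\la,\nu,\mu}$, because
$q^{\ka(\nu)/2}s_{\nu^t}(q^\rho)=s_\nu(q^\rho)$. The statement in the present
normalization is recorded in \cite[\S 3.1]{Takasaki}.

\begin{thebibliography}{99}

\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa,
\emph{The topological vertex}, Comm. Math. Phys. \textbf{254} (2005),
425--478.

\bibitem{AK} H.~Awata and H.~Kanno,
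\emph{Refined BPS state counting from Nekrasov's formula and Macdonald
functions}, Internat. J. Modern Phys. A \textbf{24} (2009), 2253--2306;
arXiv:0805.0191.

\bibitem{Cal} J.~Calabrese,
\emph{Donaldson--Thomas invariants and flops}, J. Reine Angew. Math.
\textbf{716} (2016), 103--145.

\bibitem{Fulton} W.~Fulton,
\emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{IK} A.~Iqbal and A.-K.~Kashani-Poor,
\emph{The vertex on a strip}, Adv. Theor. Math. Phys. \textbf{10} (2006),
317--343.

\bibitem{KM} Y.~Konishi and S.~Minabe,
\emph{Flop invariance of the topological vertex}, Internat. J. Math.
\textbf{19} (2008), 27--45. Numbering as in arXiv:math/0601352.

\bibitem{KOO} Ya.~Kononov, A.~Okounkov and A.~Osinenko,
\emph{The 2-leg vertex in K-theoretic DT theory}, arXiv:1905.01523.

\bibitem{LR} A.-M.~Li and Y.~Ruan,
\emph{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau
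3-folds}, Invent. Math. \textbf{145} (2001), 151--218.

\bibitem{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu and J.~Zhou,
\emph{A mathematical theory of the topological vertex}, Geom. Topol.
\textbf{13} (2009), 527--621.

\bibitem{Mac} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University
Press, 1995.

\bibitem{MOOP} D.~Maulik, A.~Oblomkov, A.~Okounkov and R.~Pandharipande,
\emph{Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds},
Invent. Math. \textbf{186} (2011), 435--479.

\bibitem{ORV} A.~Okounkov, N.~Reshetikhin and C.~Vafa,
\emph{Quantum Calabi--Yau and classical crystals}, in: The unity of
mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 597--618;
arXiv:hep-th/0309208.

\bibitem{Takasaki} K.~Takasaki,
\emph{Remarks on partition functions of topological string theory on
generalized conifolds}, arXiv:1301.4548.

\bibitem{Taki} M.~Taki,
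\emph{Flop invariance of refined topological vertex and link homologies},
arXiv:0805.0336.

\bibitem{Toda} Y.~Toda,
\emph{Curve counting theories via stable objects II: DT/ncDT flop formula},
J. Reine Angew. Math. \textbf{675} (2013), 1--51.

\end{thebibliography}
\end{document}
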